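\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\def\wt{\widetilde}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\OO{\mathcal O}
\def\D{\mathbf D}
\def\FF{\mathbf F}
\def\1{\mathbf 1}
\def\ba{\mathbf a}
\def\bc{\mathbf c}
\def\be{\mathbf e}
\def\bp{\mathbf p}
\def\bq{\mathbf q}
\def\br{\mathbf r}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bxi{\boldsymbol\xi}
\def\eeta{\boldsymbol\eta}
\def\bphi{\boldsymbol\phi}
\def\bpsi{\boldsymbol\psi}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Homogenization of the Neumann problem by comparison of energies]
{Homogenization of the Neumann problem for periodic elliptic systems
by comparison of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

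\begin{abstract}
Let $\A_{N,\eps}$ be the operator $b(\D)^*g(\bx/\eps)b(\D)$ with the Neumann
condition in a bounded $C^{1,1}$ domain, where the periodic matrix $g$ is
measurable, bounded and uniformly positive definite. A theorem of T.~A.~Suslina
states that the resolvent of $\A_{N,\eps}$ differs from the effective resolvent by
$O(\eps)$ in the $L_2$-operator norm. We give a short variational proof.
One trial function and one trial flux bound the quadratic form of the difference
of the resolvents from the two sides, and their energies are computed cell by cell.
The same two inequalities give the $O(\eps^{1/2})$ approximation in $H^1$ with the
corrector. No estimates in $\R^d$, boundary layer problems or adjoint problems
are involved.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the rate of convergence in periodic homogenization.
For the background, see the books [ZhKO] and [S].

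\smallskip\noindent\textbf{0.1. Operator error estimates.}
For matrix operators $b(\D)^*g(\bx/\eps)b(\D)$ in $\R^d$, Birman and Suslina [BSu]
proved that the resolvent converges in the $L_2$-operator norm at the rate $\eps$.
In a bounded domain the first order approximation has an $H^1$-error of order
$\eps^{1/2}$ only; see Zhikov and Pastukhova [ZhPas]. Nevertheless, the rate $\eps$
in $L_2$ survives. This was shown by Griso [Gr] for scalar equations and by Kenig,
Lin and Shen [KeLiS] for systems with H\"older coefficients. The Neumann problem
for systems with measurable coefficients was settled by Suslina [Su].

\smallskip\noindent\textbf{0.2. Earlier proofs.}
The proof in [Su] starts from the estimates in $\R^d$ and introduces a boundary
layer term, which is estimated first in $H^1$ and then, by duality, in $L_2$.
The simplest proof known to us is that of Shen and Zhuge [SZ], written for the
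system of elasticity; see also [S] and, for a much more general setting, [Se].
It avoids the problem in $\R^d$ and has three stages. First, the residual of the
first order approximation is estimated on an arbitrary test function, the
contribution of a boundary strip being kept separately. Second, the $H^1$-estimate
is deduced. Third, the test function is taken to be the solution of an adjoint
oscillating problem; this solution is expanded in turn, and the first two stages
are applied to the terms of the expansion.

\smallskip\noindent\textbf{0.3. Main results.}
We give a new proof of the main theorems of [Su] (Theorems 4.1 and 4.2 there),
in their full generality and with the same dependence of the constants:
$$
\|(\A_{N,\eps}+\lambda I)^{-1}-(\A_N^0+\lambda I)^{-1}\|_{L_2(\OO)\to L_2(\OO)}
\le C\eps,
\eqno(0.1)
$$
$$
\|(\A_{N,\eps}+\lambda I)^{-1}-(\A_N^0+\lambda I)^{-1}-\eps K(\eps)
\|_{L_2(\OO)\to H^1(\OO)}\le C\eps^{1/2}.
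\eqno(0.2)
$$
Here $\A_N^0$ is the effective operator and $K(\eps)$ is the corrector. The
approximation of the flux and the interior estimate of order $\eps$ are
recovered as well.

\smallskip\noindent\textbf{0.4. The method.}
The operator in (0.1) is selfadjoint, so it suffices to bound its quadratic form.
On a right-hand side $\FF$ this form equals $E_\eps-E_0$, the difference of the
energies of the two solutions. Any trial function bounds $E_\eps$ from below, and
any flux satisfying the equilibrium equation bounds it from above. Our two trial
fields are close, on each cell, to the periodic fields given by the cell problem,
whose energy is \textit{exactly} the effective one. Near the boundary the
deviation has $L_2$-norm $O(\eps^{1/2})$, but there it enters the energy squared.
This gives the order $\eps$ at once.

Thus the three stages of Subsection 0.2 are replaced by one estimate on one cell
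(Lemma 4.1), which involves neither the solution of the oscillating problem nor a
test function. Estimate (0.2) is a by-product and is not used to prove (0.1).
Apart from the basic theory of Sobolev spaces, we quote only two classical facts
about operators with \textit{constant} coefficients (Propositions 1.1 and 1.2);
the earlier proofs need them too. The argument depends on $g$ being Hermitian.
This is assumed in [Su], while the duality method also works without it.

\smallskip\noindent\textbf{0.5. Sources of the ideas.}
The two-sided energy bounds are classical; in the form of identities they go
back to Prager and Synge [PrSy]. In homogenization, primal and dual variational
principles are used to bound effective matrices [ZhKO], to study random media
[AKM], and to obtain a posteriori bounds for the error in the energy norm [ReSaSa].
The potential in Lemma 2.1 is a known construction; see Van Schaftingen
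[VS, \S 4] and Rai\c{t}\u{a} [Ra, Lemma 5]. The Steklov smoothing in the corrector
comes from [ZhPas], a truncated and mollified gradient is used in [S], and comparison
with cell averages is in the spirit of [Gr]. What we have not found in the
literature is the derivation of the sharp estimate (0.1) from these tools by a
direct comparison of energies.

\smallskip\noindent\textbf{0.6. Plan of the paper.}
The problem is set up in \S 1, and two auxiliary lemmas are proved in \S 2.
In \S 3 we state the theorems and reduce them to the computation of two energies,
which is carried out in \S 4. The interior estimate is added in \S 5.

\smallskip\noindent\textbf{0.7. Notation.}
We put $\D=-i\nabla$. The norm in $L_2(G)$, for vector-valued and matrix-valued
functions alike, is written as $\|\cdot\|_G$. For $G=\OO$ the index is dropped, and
$(\cdot,\cdot)$ is the inner product in $L_2(\OO)$. For a bounded Hermitian
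matrix-valued function $h$ we write $h[\by]=(h\by,\by)$.

\section*{\S 1. The Neumann problem: preliminaries}

\noindent\textbf{1.1. The lattice.}
Let $\Gamma\subset\R^d$ be the lattice with a basis $\ba_1,\dots,\ba_d$ and the cell
$\Omega=\{\sum_j\tau_j\ba_j:\ |\tau_j|<1/2\}$. ``Periodic'' always means
$\Gamma$-periodic. For a periodic function $h$, we denote its mean value over
$\Omega$ by $\overline h$ and put $h^\eps(\bx)=h(\bx/\eps)$. The periodic functions
of class $H^k_{\rm loc}(\R^d)$ form the space $\wt H^k(\Omega)$. The Steklov
smoothing is
$$
(S_\eps\bphi)(\bx)=|\Omega|^{-1}\int_\Omega\bphi(\bx-\eps\bz)\,d\bz .
$$

\smallskip\noindent\textbf{1.2. The class of operators.}
Let $g$ be a measurable periodic Hermitian $(m\times m)$-matrix-valued function
with $g>0$ and $g,g^{-1}\in L_\infty$. Let $b(\D)=\sum_{l=1}^d b_lD_l$, where the $b_l$
are constant complex $(m\times n)$-matrices, $m\ge n$, and
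$$
\operatorname{rank}b(\bxi)=n,\quad 0\ne\bxi\in\C^d.
\eqno(1.1)
$$
In particular, for some $\alpha_0,\alpha_1>0$,
$$
\alpha_0|\bxi|^2\1_n\le b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^2\1_n,\quad\bxi\in\R^d.
\eqno(1.2)
$$
Let $\OO\subset\R^d$ be a bounded $C^{1,1}$ domain. Once and for all, we choose a
bounded linear extension operator $P_\OO:H^2(\OO;\C^n)\to H^2(\R^d;\C^n)$ and a
number $\lambda>0$.

\smallskip\noindent\textbf{Proposition 1.1} [Ne, \S 3.7, Theorem 7.8].
\textit{Under condition} (1.1), \textit{there are ${\mathcal C}_1>0$ and
${\mathcal C}_2\ge0$ such that}
$$
{\mathcal C}_1\|\D\bu\|^2\le\|b(\D)\bu\|^2+{\mathcal C}_2\|\bu\|^2,
\quad\bu\in H^1(\OO;\C^n).
\eqno(1.3)
$$

From now on $0<\eps\le1$. The constants $C$, and those implied by the symbol $O$,
depend only on the \textit{data}: $d$, $m$, $\alpha_0$, $\alpha_1$,
$\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, $\lambda$, ${\mathcal C}_1$,
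${\mathcal C}_2$, the lattice with its basis, and the domain with its extension
operator.

\smallskip\noindent\textbf{1.3. The effective matrix.}
By (1.2) and the Fourier series, $\|b(\D)\bu\|_\Omega$ is equivalent to the
$H^1(\Omega)$-norm on periodic functions with zero mean. Hence the cell problem
$$
b(\D)^*g\,(\1_m+b(\D)\Lambda)=0,\qquad\overline\Lambda=0,
\eqno(1.4)
$$
has a unique $(n\times m)$-matrix solution $\Lambda\in\wt H^1(\Omega)$, and
$\|\Lambda\|_{H^1(\Omega)}\le C$. Put
$$
X=\1_m+b(\D)\Lambda,\qquad\wt g=gX,\qquad g^0=\overline{\wt g}.
$$
Testing (1.4) with $\Lambda$ gives $\overline{(X-\1_m)^*gX}=0$. Therefore
$$
g^0=\overline{X^*gX}=\overline{\wt g^{\,*}g^{-1}\wt g}.
\eqno(1.5)
$$
The same orthogonality gives $g^0\le\overline g$, and (1.5) together with
$\overline X=\1_m$ gives $g^0\ge\|g^{-1}\|_{L_\infty}^{-1}\1_m$.

\smallskip\noindent\textbf{1.4. The original and the homogenized problems.}
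The forms $g^\eps[b(\D)\bu]$ and $g^0[b(\D)\bu]$ on $H^1(\OO;\C^n)$ are nonnegative
and, by (1.3), closed. They generate selfadjoint operators $\A_{N,\eps}$ and
$\A_N^0$ in $L_2(\OO;\C^n)$. For $\FF\in L_2(\OO;\C^n)$ we put
$$
\bu_\eps=(\A_{N,\eps}+\lambda I)^{-1}\FF,\qquad
\bu_0=(\A_N^0+\lambda I)^{-1}\FF,\qquad
\bp_\eps=g^\eps b(\D)\bu_\eps .
$$
This means that, for all $\eeta\in H^1(\OO;\C^n)$,
$$
(g^\eps b(\D)\bu_\eps,b(\D)\eeta)+\lambda(\bu_\eps,\eeta)=(\FF,\eeta),
\eqno(1.6)
$$
$$
(g^0b(\D)\bu_0,b(\D)\eeta)+\lambda(\bu_0,\eeta)=(\FF,\eeta).
\eqno(1.7)
$$
The form in (1.7) has constant coefficients and is coercive on $H^1(\OO;\C^n)$,
and $\partial\OO\in C^{1,1}$. So the regularity theorem for strongly elliptic
systems applies.

\smallskip\noindent\textbf{Proposition 1.2} [McL, Theorems 4.16 and 4.18].
\textit{The solution of} (1.7) \textit{belongs to $H^2(\OO;\C^n)$, and}
$\|\bu_0\|_{H^2(\OO)}\le C\|\FF\|$.

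\smallskip
We denote $\bphi=b(\D)P_\OO\bu_0$. Then
$$
\bphi=b(\D)\bu_0\ \text{ in }\OO,\qquad
\|\bu_0\|+\|\bphi\|_{H^1(\R^d)}\le C\|\FF\|.
\eqno(1.8)
$$

\section*{\S 2. Auxiliary statements}

\noindent\textbf{2.1. A potential for the periodic flux.}
The following lemma takes the place of the usual skew-symmetric flux corrector.
It allows us to cut off $\wt g-g^0$ without leaving the kernel of $b(\D)^*$.

\smallskip\noindent\textbf{Lemma 2.1.}
\textit{There exist an $(m\times m)$-matrix differential operator $L(\D)$, homogeneous
of order $2n$, with constant coefficients bounded by $C$, and an
$(m\times m)$-matrix-valued function $\Psi\in\wt H^{2n}(\Omega)$ such that}
$$
b(\D)^*L(\D)=0,\qquad\wt g=g^0+L(\D)\Psi,\qquad\|\Psi\|_{H^{2n}(\Omega)}\le C.
\eqno(2.1)
$$

\noindent\textbf{Proof.}
For $\bxi\in\R^d$ let $M(\bxi)=b(\bxi)^*b(\bxi)$, and let $\operatorname{adj}M$ be
the adjugate matrix, so that $M\operatorname{adj}M=(\det M)\1_n$. The symbol
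$$
L(\bxi)=(\det M(\bxi))\1_m-b(\bxi)\,(\operatorname{adj}M(\bxi))\,b(\bxi)^*
$$
is a homogeneous polynomial of degree $2n$, and $b(\bxi)^*L(\bxi)=0$. Expand
$\wt g-g^0=\sum f_{\bxi}e^{i\bxi\cdot\bx}$, where $\bxi$ runs over the nonzero
points of the dual lattice. By (1.4), $b(\bxi)^*f_{\bxi}=0$, whence
$L(\bxi)f_{\bxi}=(\det M(\bxi))f_{\bxi}$. Take
$$
\Psi(\bx)=\sum(\det M(\bxi))^{-1}f_{\bxi}e^{i\bxi\cdot\bx}.
$$
The bound for $\Psi$ follows from $\det M(\bxi)\ge\alpha_0^n|\bxi|^{2n}$ and
$\|\wt g\|_\Omega\le C$. $\ \bullet$

\smallskip\noindent\textbf{2.2. The boundary strip.}
The next estimate is well known.

\smallskip\noindent\textbf{Lemma 2.2.}
\textit{For $f\in H^1(\R^d)$ and $t>0$,}
$$
\int_{\dist(\bx,\partial\OO)<t}|f|^2\,d\bx\le Ct\,\|f\|^2_{H^1(\R^d)}.
$$

\noindent\textbf{Proof.}
The boundary is contained in finitely many graphs $x_d=\gamma(\bx')$, each in its own
Cartesian coordinates, with $\gamma$ Lipschitz on $\R^{d-1}$. Its $t$-neighborhood is
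covered by the strips $|x_d-\gamma(\bx')|<Ct$. It remains to integrate over each strip
the one-dimensional inequality
$|f(\bx',x_d)|^2\le\int_\R(|f|^2+|\partial_df|^2)(\bx',s)\,ds$. $\ \bullet$

\section*{\S 3. Main results. Reduction to two energies}

\noindent\textbf{3.1. Statements.}
The assumptions of Subsection 1.2 are in force. The following two theorems contain
Theorems 4.1 and 4.2 of [Su].

\smallskip\noindent\textbf{Theorem 3.1.}
\textit{For $\FF\in L_2(\OO;\C^n)$ and $0<\eps\le1$,}
$$
\|\bu_\eps-\bu_0\|_{L_2(\OO)}\le C\eps\|\FF\|_{L_2(\OO)},
\eqno(3.1)
$$
\textit{that is,} (0.1) \textit{holds. The constant $C$ depends only on the data.}

\smallskip
The corrector and the first order approximation are defined in $\OO$ by
$$
K(\eps)\FF=\Lambda^\eps S_\eps b(\D)P_\OO(\A_N^0+\lambda I)^{-1}\FF,\qquad
\bv_\eps=\bu_0+\eps K(\eps)\FF=\bu_0+\eps\Lambda^\eps S_\eps\bphi .
$$
Since $S_\eps\bphi$ and its first derivatives are bounded functions,
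$\bv_\eps\in H^1(\OO;\C^n)$.

\smallskip\noindent\textbf{Theorem 3.2.}
\textit{For $\FF\in L_2(\OO;\C^n)$ and $0<\eps\le1$,}
$$
\|\bu_\eps-\bv_\eps\|_{H^1(\OO)}\le C\eps^{1/2}\|\FF\|_{L_2(\OO)},
\eqno(3.2)
$$
\textit{that is,} (0.2) \textit{holds. Moreover,}
$$
\|\bp_\eps-\wt g^{\,\eps}S_\eps b(\D)P_\OO\bu_0\|_{L_2(\OO)}
\le C\eps^{1/2}\|\FF\|_{L_2(\OO)}.
\eqno(3.3)
$$
\textit{The constants depend only on the data.}

\smallskip\noindent\textbf{3.2. The first part of the proof: two identities.}
In all the proofs below we assume that $\|\FF\|=1$. By (1.6) and (1.7),
$$
\begin{aligned}
E_\eps&:=(\FF,\bu_\eps)=g^\eps[b(\D)\bu_\eps]+\lambda\|\bu_\eps\|^2,\\
E_0&:=(\FF,\bu_0)=g^0[\bphi]+\lambda\|\bu_0\|^2 .
\end{aligned}
$$
We call a field $\bq\in L_2(\OO;\C^m)$ \textit{equilibrated} if
$$
(\bq,b(\D)\eeta)+\lambda(\bu_0,\eeta)=(\FF,\eeta),\quad\forall\,\eeta\in H^1(\OO;\C^n).
\eqno(3.4)
$$
For example, $g^0\bphi$ is equilibrated.

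\smallskip\noindent\textbf{Lemma 3.3.}
\textit{If $\bv\in H^1(\OO;\C^n)$ and $\bq$ is equilibrated, then}
$$
\begin{aligned}
g^\eps[b(\D)(\bv-\bu_\eps)]&+\lambda\|\bv-\bu_\eps\|^2\\
&=g^\eps[b(\D)\bv]+\lambda\|\bv\|^2-2\Re(\FF,\bv)+E_\eps,
\end{aligned}
\eqno(3.5)
$$
$$
(g^\eps)^{-1}[\bq-\bp_\eps]+\lambda\|\bu_0-\bu_\eps\|^2
=(g^\eps)^{-1}[\bq]+\lambda\|\bu_0\|^2-E_\eps .
\eqno(3.6)
$$

\noindent\textbf{Proof.}
Expand the squares on the left. In both cases the terms quadratic in $\bu_\eps$
add up to $E_\eps$. The cross terms in (3.5) give $-2\Re(\FF,\bv)$, by (1.6) with
$\eeta=\bv$. The cross terms in (3.6) give $-2E_\eps$, by (3.4) with
$\eeta=\bu_\eps$. $\ \bullet$

\smallskip
\textbf{Conclusion.} \textit{To prove} (3.1) \textit{and} (3.2), \textit{it is enough
to show that}
$$
\|\bv_\eps-\bu_0\|\le C\eps
\eqno(3.7)
$$
\textit{and that, for some equilibrated field $\bq_\eps$,}
$$
g^\eps[b(\D)\bv_\eps]=g^0[\bphi]+O(\eps),\qquad
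(g^\eps)^{-1}[\bq_\eps]=g^0[\bphi]+O(\eps).
\eqno(3.8)
$$

Indeed, take $\bv=\bv_\eps$ and $\bq=\bq_\eps$ in Lemma 3.3. By (3.7) and (1.8),
$$
\lambda\|\bv_\eps\|^2-2\Re(\FF,\bv_\eps)=\lambda\|\bu_0\|^2-2E_0+O(\eps).
$$
So, by (3.8), the right-hand side of (3.5) is $E_\eps-E_0+O(\eps)$, and that of (3.6) is
$E_0-E_\eps+O(\eps)$. Both are nonnegative. Hence
$$
|(\FF,\bu_\eps-\bu_0)|=|E_\eps-E_0|\le C\eps\quad\text{whenever }\|\FF\|=1 .
$$
The operator $\FF\mapsto\bu_\eps-\bu_0$ is bounded and selfadjoint, so its norm is the
supremum of the left-hand side. This gives (3.1). Moreover, the left-hand side of (3.5)
is now $O(\eps)$, and (1.3) gives (3.2).

\section*{\S 4. Proof of Theorems 3.1 and 3.2}

\noindent\textbf{4.1. The trial flux.}
Fix $\rho\in C_0^\infty(\Omega)$ with $\int\rho\,d\bx=1$, and put
$\rho_\eps(\bx)=\eps^{-d}\rho(\bx/\eps)$. Let $\chi_\eps$ be the indicator of the
compact set $\{\bx:\ \bx+\eps\Omega\subset\OO\}$. Put
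$$
\bpsi_1=S_\eps\bphi,\qquad\bpsi_2=\rho_\eps*(\chi_\eps\bphi)\in C_0^\infty(\OO;\C^m).
$$
The two trial fields are
$$
\bv_\eps=\bu_0+\eps\Lambda^\eps\bpsi_1,\qquad
\bq_\eps=g^0\bphi+\eps^{2n}L(\D)(\Psi^\eps\bpsi_2).
\eqno(4.1)
$$
By (2.1), $(L(\D)\bw,b(\D)\eeta)=0$ for $\bw\in C_0^\infty(\OO;\C^m)$ and all
$\eeta\in H^1(\OO;\C^n)$. By density, this remains true for the compactly supported
$H^{2n}$-function $\bw=\Psi^\eps\bpsi_2$. Thus $\bq_\eps$ is equilibrated, together
with $g^0\bphi$.

\smallskip\noindent\textbf{4.2. The estimate on a cell.}
Consider the cells $Q=\eps(\ba+\Omega)$, $\ba\in\Gamma$, that meet $\OO$, and write
$sQ=\eps(\ba+s\Omega)$. We call $Q$ \textit{inner} if $3Q\subset\OO$, and denote the
union of the inner cells by $\OO^\circ$. Let $\bc_Q$ be the mean value of $\bphi$ over
$3Q$ if $Q$ is inner, and let $\bc_Q=0$ otherwise. Put
$$
\delta_Q=\|\bphi-\bc_Q\|_{3Q}+\eps\|\D\bphi\|_{3Q}.
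$$
If $Q$ is inner, then $\delta_Q\le C\eps\|\D\bphi\|_{3Q}$ by the Poincar\'e inequality.
If not, then $3Q$ lies in the $C\eps$-neighborhood of $\partial\OO$. No point belongs
to more than $3^d$ of the sets $3Q$. Therefore (1.8) and Lemma 2.2 give
$$
\sum_{Q\ {\rm inner}}\delta_Q^2\le C\eps^2,\qquad\sum_{{\rm all}\ Q}\delta_Q^2\le C\eps .
\eqno(4.2)
$$

\smallskip\noindent\textbf{Lemma 4.1.}
\textit{Let $h\in L_2(\Omega)$ be a periodic matrix-valued function with $m$ columns.
Let $j=1$ and $|\alpha|\le1$, or $j=2$ and $|\alpha|\le2n$. Then, for every cell $Q$,}
$$
\eps^{|\alpha|}\,\|h^\eps\D^\alpha(\bpsi_j-\bc_Q)\|_Q\le C\|h\|_\Omega\,\delta_Q .
$$

\noindent\textbf{Proof.}
Since $\|h^\eps\|_Q=\eps^{d/2}\|h\|_\Omega$, it suffices to show that
$$
\eps^{|\alpha|}\,|\D^\alpha(\bpsi_j-\bc_Q)(\bx)|\le C\eps^{-d/2}\delta_Q,\quad\bx\in Q.
\eqno(4.3)
$$
The vectors $\bpsi_1(\bx)-\bc_Q$ and $D_l\bpsi_1(\bx)$ are the mean values of
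$\bphi-\bc_Q$ and $D_l\bphi$ over $\bx-\eps\Omega\subset2Q$. So for $j=1$ estimate
(4.3) is the Cauchy inequality. For $j=2$ we have
$$
\D^\alpha(\bpsi_2-\bc_Q)(\bx)
=\int_{2Q}(\D^\alpha\rho_\eps)(\bx-\bz)\,(\chi_\eps\bphi-\bc_Q)(\bz)\,d\bz .
$$
Here $|\chi_\eps\bphi-\bc_Q|\le|\bphi-\bc_Q|$, because $\chi_\eps=1$ on $2Q$ if $Q$ is
inner, and $\bc_Q=0$ otherwise. Since
$\|\D^\alpha\rho_\eps\|_{\R^d}\le C\eps^{-|\alpha|-d/2}$, the Cauchy inequality gives
(4.3) again. $\ \bullet$

\smallskip\noindent\textbf{4.3. Completion of the proof.}
Let $\bc$ be the step function equal to $\bc_Q$ on $Q$. It vanishes outside
$\OO^\circ$, which consists of whole cells. Integrating over each cell and using (1.5),
we obtain the exact equalities
$$
g^0[\bc]=g^\eps[X^\eps\bc]=(g^\eps)^{-1}[\wt g^{\,\eps}\bc].
\eqno(4.4)
$$
We compare them with the three energies in (3.8). Write
$$
\bphi=\bc+\be_0,\qquad b(\D)\bv_\eps=X^\eps\bc+\be_1,\qquad
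\bq_\eps=\wt g^{\,\eps}\bc+\be_2 .
\eqno(4.5)
$$
Call a field $\be$ \textit{small} if $\|\be\|_{Q\cap\OO}\le C\delta_Q$ for all $Q$.
By (4.2), every small field satisfies
$$
\|\be\|_{\OO^\circ}\le C\eps,\qquad\|\be\|^2\le C\eps .
\eqno(4.6)
$$
The field $\be_0$ is small by the definition of $\delta_Q$. By (4.1), the definition
of $X$, and (2.1), on $Q\cap\OO$ we have
$$
\begin{aligned}
\be_1&=\be_0+\eps\,b(\D)\bigl(\Lambda^\eps(\bpsi_1-\bc_Q)\bigr),\\
\be_2&=g^0\be_0+\eps^{2n}L(\D)\bigl(\Psi^\eps(\bpsi_2-\bc_Q)\bigr).
\end{aligned}
$$
By the Leibniz rule, the last terms are combinations, with constant matrix
coefficients bounded by $C$, of the products
$$
\begin{aligned}
&\eps^{|\alpha|}(\D^\beta\Lambda)^\eps\,\D^\alpha(\bpsi_1-\bc_Q),&&|\alpha|+|\beta|=1,\\
&\eps^{|\alpha|}(\D^\beta\Psi)^\eps\,\D^\alpha(\bpsi_2-\bc_Q),&&|\alpha|+|\beta|=2n .
\end{aligned}
$$
By Lemma 4.1, $\be_1$ and $\be_2$ are small.

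Each decomposition in (4.5) thus has the form $\by+\be$, where $\be$ is small and
$\by=0$ outside $\OO^\circ$. Also $\|\by\|\le C$, by (4.4) and the bound
$\|\bc\|\le\|\bphi\|+\|\be_0\|\le C$. With $h=g^0$, $g^\eps$ and $(g^\eps)^{-1}$,
respectively, (4.6) yields
$$
\bigl|h[\by+\be]-h[\by]\bigr|
\le C\bigl(\|\by\|\,\|\be\|_{\OO^\circ}+\|\be\|^2\bigr)\le C\eps .
$$
In view of (4.4), this proves (3.8).

Next, $\Lambda^\eps(\bpsi_1-\bc)$ is small by Lemma 4.1, and integration over the
cells gives $\|\Lambda^\eps\bc\|\le C\|\bc\|$. Hence $\|\Lambda^\eps\bpsi_1\|\le C$,
which is (3.7). By Subsection 3.2, estimates (3.1) and (3.2) follow. Finally,
$$
\bp_\eps-\wt g^{\,\eps}\bpsi_1
=g^\eps b(\D)(\bu_\eps-\bv_\eps)+g^\eps\be_1-\wt g^{\,\eps}(\bpsi_1-\bc),
\eqno(4.7)
$$
and the last two terms are small, the last one by Lemma 4.1. So (3.3) follows from
(3.2) and (4.6). Theorems 3.1 and 3.2 are proved. $\ \bullet$

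\section*{\S 5. Estimates away from the boundary}

The same trial flux gives Theorem 8.1 of [Su] by the usual Caccioppoli argument.
As in [SZ], we use the distance to the boundary as a weight.

\smallskip\noindent\textbf{Theorem 5.1.}
\textit{Let $\OO'\subset\OO$ be a subdomain with
$\delta=\dist(\OO',\partial\OO)>0$. Then, for $\FF\in L_2(\OO;\C^n)$ and $0<\eps\le1$,}
$$
\|\bu_\eps-\bv_\eps\|_{H^1(\OO')}
+\|\bp_\eps-\wt g^{\,\eps}S_\eps\bphi\|_{L_2(\OO')}
\le C(\delta^{-1}+1)\,\eps\,\|\FF\|_{L_2(\OO)},
$$
\textit{where $C$ depends only on the data.}

\smallskip\noindent\textbf{Proof.}
Let $\zeta(\bx)=\dist(\bx,\partial\OO)$. Since $\zeta\le C\eps$ almost everywhere on
$\OO\setminus\OO^\circ$, (4.6) shows that $\|\zeta\be\|\le C\eps$ for every small
field $\be$. Put $\bw=\bu_\eps-\bv_\eps$; then $\|\bw\|\le C\eps$ by (3.1) and (3.7).
The field $\br=\bq_\eps-g^\eps b(\D)\bv_\eps=\be_2-g^\eps\be_1$ is small, and (1.6)
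and (3.4) give
$$
(g^\eps b(\D)\bw,b(\D)\eeta)=(\br,b(\D)\eeta)+\lambda(\bu_0-\bu_\eps,\eeta),
\quad\eeta\in H^1(\OO;\C^n).
$$
Take $\eeta=\zeta^2\bw$. As $|\nabla\zeta|\le1$, we have
$b(\D)\eeta=\zeta(\zeta b(\D)\bw+\bz)$ with $\|\bz\|\le C\|\bw\|\le C\eps$. Hence
$t=\|\zeta b(\D)\bw\|$ satisfies $t^2\le C(\eps t+\eps^2)$, and so $t\le C\eps$.
Applying (1.3) to $\zeta\bw$, we get $\|\zeta\D\bw\|\le C\eps$. Multiplying (4.7) by
$\zeta$, we get $\|\zeta(\bp_\eps-\wt g^{\,\eps}\bpsi_1)\|\le C\eps$. It remains to use
that $\zeta\ge\delta$ on $\OO'$. $\ \bullet$

\end{document}
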